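\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\newcommand{\x}{\mathbf{x}}
\newcommand{\uh}{\widehat{u}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Inferring the Isotropic-nematic Phase Transition from an Optimal Number of Snapshots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generative models trained on molecular orientations at one temperature on each side of the isotropic-nematic transition can approximate the order parameter in between, but without error bounds and least reliably near the transition. In this Letter, we give a score-based model that uses the same kind of data and is provably accurate at all temperatures, coexistence included, for $N$ particles with unknown entropic and energetic molecular-field interactions. It recovers the whole free-energy surface to within $\varepsilon k_BT$ from of order $N^s/\varepsilon^2$ snapshots, where $s$ is an integer that we compute, and no method can sample coexistence with fewer. For pair interactions, $s=2$ when the training temperatures straddle the transition, but $s=1$ when both are nematic. The second design therefore beats every possible method that uses the first by a factor of order $N$. For short-ranged fluids such as the Gay-Berne melt, we prove a weaker bound in terms of the best molecular-field approximation.
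\end{abstract}
\maketitle

\emph{Introduction--} The isotropic-nematic transition sets the working range of liquid crystal devices and is a basic example of orientational ordering in soft matter.\cite{deGennes} It has two sources. Elongated particles gain packing entropy by aligning, as described by Onsager,\cite{Onsager} and they gain attractive energy, as described by Maier and Saupe.\cite{MaierSaupe} Both are present in the Gay-Berne (GB) potential\cite{GayBerne} and in generalized van der Waals theories.\cite{Gelbart} The transition is first order, so in a system of $N$ particles the phases coexist in a temperature window of width $O(1/N)$.\cite{Challa} A generative model must place this window correctly before it can give the phases their correct weights.

Beyerle and Tiwary\cite{Beyerle} approached this problem with thermodynamic maps (TM), a temperature-coupled diffusion model.\cite{Herron} They trained on the orientations of 343 GB ellipsoids, without positions, at one isotropic and one nematic temperature. The generated order parameter followed simulation at most temperatures. It was less accurate near the transition, and it was biased upward elsewhere.

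We ask how accurately the transition can be inferred from orientations alone, and at which temperatures the data should be collected. For molecular-field models we answer both questions up to constant factors. A main finding is that straddling the transition is wasteful. If the entropic and energetic pair interactions are both unknown, two nematic temperatures require of order $N$ times fewer snapshots.

Machine learning of phase transitions has advanced since that study. TM has been extended to pressure and chemical potential.\cite{Lee} Flow matching on sparse temperature grids locates Ising and Potts transitions, but describes their fluctuations less accurately.\cite{WuWang} Autoencoders trained across the transition recover it in the Maier-Saupe\cite{Biroli} and Lebwohl-Lasher\cite{Kaur} models. The accuracy of these reconstructions is established numerically. Error bounds are available for regression of observables across a transition,\cite{Wei} and for locating zero-temperature lattice transitions when the learner may choose the field and the system size.\cite{CaiLi} Pair potentials can also be inferred directly when positions are observed.\cite{Coquand}

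The closest theory concerns Curie-Weiss magnets. There, one ordered configuration determines a single coupling to $O(N^{-1/2})$, while one disordered configuration does not determine it.\cite{Comets,Bhattacharya} Two parameters generally cannot be estimated from one configuration,\cite{Ghosal} although they can be recovered from higher cumulants of many.\cite{Contucci} We build on these observations. Our fitting step is score matching,\cite{Hyvarinen,Mardia} whose efficiency has been related to Poincar\'e inequalities restricted to the model class,\cite{KHR} and our sampler adapts the grid of tilted product laws used for low-rank Ising models.\cite{KLR} To our knowledge, the guarantee at an unseen coexistence point, the matching lower bound, and the resulting exponents are new.

\emph{Theory and Methods--} A snapshot is a list of unit vectors $\x=(\uh_1,\dots,\uh_N)$. Integrating out the positions $\mathbf r$ at inverse temperature $\beta$ gives the orientational law
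\begin{equation}
p_\beta(\x)\propto e^{-W_\beta(\x)}=\int d\mathbf r\,e^{-\beta U(\mathbf r,\x)}.
\label{eq:W}
\end{equation}
For identical particles, $W_\beta$ depends only on the empirical distribution of the orientations. We keep finitely many of its moments. Let $\phi(\uh)\in\mathbb R^D$ list the real spherical harmonics of degrees $l=2,4,\dots,L$, orthonormal for the uniform probability measure, and set
\begin{equation}
m(\x)=\frac1N\sum_i\phi(\uh_i).
\end{equation}
We write $m^{(l)}$ for the block of degree $l$. Up to scale, $m^{(2)}$ is the traceless orientation tensor $Q$, and the nematic order parameter $\mathcal S$ is $3/2$ times the largest eigenvalue of $Q$. A \emph{molecular-field model} is
\begin{equation}
p_{\theta,\beta}(\x)\propto e^{-N\Phi_{\theta,\beta}(m(\x))},\quad
\Phi_{\theta,\beta}=\sum_{a=1}^d\theta_a\Psi_a(\beta,m).
\label{eq:model}
\end{equation}
The $\Psi_a$ are known rotation-invariant polynomials in $m$ that vanish at $m=0$. Their coefficients are smooth in $\beta$ on a compact interval $\J$. The vector $\theta$ is unknown.

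Two families are of particular interest. The \emph{pair family} is
\begin{equation}
\Phi=-\frac12\sum_l(a_l+\beta b_l)\,|m^{(l)}|^2 .
\label{eq:pair}
\end{equation}
By the addition theorem, it contains every pair kernel that is an even polynomial of degree at most $L$ in $\uh_i\cdot\uh_j$, with entropic couplings $a_l$ and energetic couplings $b_l$. The \emph{$k$-body family} has $L=2$ and
\begin{equation}
\Phi=A(Q)+\beta B(Q),
\label{eq:kbody}
\end{equation}
where $A$ and $B$ are arbitrary Landau-de Gennes polynomials of degree at most $k$, with $k\ge2$. Both families are affine in $\beta$. By eq.~\ref{eq:W}, the curvature $\partial_\beta^2W_\beta$ that this neglects is minus the variance of $U$ at frozen orientations.

The Landau free energy of eq.~\ref{eq:model} is $F=I+\Phi$. Here the entropy cost $I(m)$ is the Legendre transform of $\Lambda(\lambda)=\log\int e^{\lambda\cdot\phi}\,d\uh/4\pi$. We call a rotation orbit of minimizers \emph{nondegenerate} if the Hessian of $F$ is positive definite normal to it. The data are $n$ independent snapshots at each of $\beta_1,\dots,\beta_r\in\J$, usually with $r=2$. We make two assumptions at a reference parameter $\theta^*$.

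(P) \emph{Pure training phases.} At each $\beta_j$, the global minimizers of $F$ form one nondegenerate orbit $O_j$, through a point $m_j$.

(T) \emph{First-order transition.} There is an interior point $\beta_c$ of $\J$ below which $m=0$ is the only global minimizer and is nondegenerate. At $\beta_c$, the global minimizers are $0$ and one orbit through a point $m_c\ne0$, both nondegenerate. The latent heat $\ell=-\partial_\beta\Phi_{\theta^*,\beta}(m_c)|_{\beta_c}$ is positive.

For any $\theta$, we define $\beta_c(\theta)$ as the infimum of the $\beta\in\J$ with $\min F<0$, or as $\max\J$ if there are none.

Training takes one linear solve. Let $f_a=N\Psi_a(\beta_j,m(\x))$, and let $\nabla$ and $\Delta$ be the gradient and Laplacian in all $N$ orientations. The score-matching loss is minimized by the solution of $\widehat G\widehat\theta=\widehat h$, where
\begin{equation}
\widehat G_{ab}=\sum_j\overline{\nabla f_a\cdot\nabla f_b},\qquad
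\widehat h_a=\sum_j\overline{\Delta f_a},
\label{eq:fit}
\end{equation}
and the bar averages over the snapshots at $\beta_j$. We set $\widehat\theta=0$ if $\widehat G$ is singular. This costs $O(nN)$ operations and uses no positions, energies or torques.

The learned law is $\widehat p_\beta=p_{\widehat\theta,\beta}$. To sample it, we draw a molecular field from a table, draw $N$ independent orientations in that field, and accept or reject the result. The Supporting Information (SI) shows that this is exact. For bounded $\widehat\theta$, the acceptance probability is bounded below independently of $N$ and $\beta$. The table requires $O(N^{D/2})$ convex minimizations in $D$ variables, after which each sample costs $O(N)$ operations on average, even at coexistence.

It remains to define the exponent $s$. Write $\partial^i$ for the tensor of $i$th derivatives in $m$. Let $V_0=\mathbb R^d$ and
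\begin{equation}
V_\nu=\{v:\ \partial^i\Phi_{v,\beta_j}(m_j)=0,\ 1\le i\le\nu,\ 1\le j\le r\}.
\end{equation}
These are the changes of $\theta$ that are invisible to order $\nu$ at every training phase. We set
\begin{equation}
s=\min\{\nu\ge1:\ V_\nu=\{0\}\}.
\label{eq:s}
\end{equation}
The reason for this definition is that a snapshot explores $m$ only within $N^{-1/2}$ of $O_j$. A change of $\theta$ that first appears at order $s$ alters the log-probability of a snapshot in proportion to $N^{1-s/2}$. It alters the log-odds of the two coexisting phases in proportion to $N$. The square of the ratio is $N^s$.

\emph{Results--} Our main result is that $N^s$ is exactly the order of the number of snapshots needed. It consists of an upper and a lower bound, both proved in the SI. We measure the error of the learned law against the true law $p_\beta$ by
\begin{equation}
\Err=\sup_{\beta\in\J}\ \sup_{\x}\left|\log\frac{\widehat p_\beta(\x)}{p_\beta(\x)}\right|.
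\end{equation}
At every temperature, $\Err$ bounds the total variation distance $d_{\rm TV}$. It also bounds the error, in units of $k_BT$, of the free-energy profile along $\mathcal S$, including the top of the barrier. The mean and the variance of $\mathcal S$ are correct to within factors $e^{\pm\Err}$.

In the next two statements, (P) and (T) hold, $\Theta$ is a sufficiently small fixed ball about $\theta^*$, and $\E$ averages over training sets. The positive constants $c$, $C$ and $N_0$ do not depend on $N$ or $n$.

\textbf{Result 1.} \emph{Suppose $s$ is finite. For all $N\ge N_0$, $n\ge1$ and true parameters $\theta\in\Theta$, the fit in eq.~\ref{eq:fit} satisfies}
\begin{align}
\E\min\{1,\Err\}&\le C\sqrt{N^s/n},\label{eq:up1}\\
\E\,|\beta_c(\widehat\theta)-\beta_c(\theta)|&\le C\sqrt{N^{s-2}/n}.\label{eq:up2}
\end{align}

We say that a direction $v$ \emph{shifts the transition} if $\Phi_{v,\beta_c}(m_c)\ne0$.

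\textbf{Result 2.} \emph{Suppose that, for some $\nu\ge1$, a direction in $V_{\nu-1}$ shifts the transition. There are inverse temperatures $\beta^{(N)}\to\beta_c$ with the following property for all $N\ge N_0$ and $n\ge1$. Any law $\widetilde p$ and any number $\widetilde\beta$ computed from the training data satisfy}
\begin{align}
\sup_{\theta\in\Theta}\E\,d_{\rm TV}(\widetilde p,p_{\theta,\beta^{(N)}})&\ge c\min\{1,\sqrt{N^\nu/n}\},\label{eq:low1}\\
\sup_{\theta\in\Theta}\E\,|\widetilde\beta-\beta_c(\theta)|&\ge c\min\{1,\sqrt{N^{\nu-2}/n}\}.\label{eq:low2}
\end{align}

Result 2 applies to TM and to every other architecture, even one that is told the model family. If it holds with $\nu=s$, the two results match. Of order $N^s/\varepsilon^2$ snapshots are then necessary and sufficient for a small error $\varepsilon$. This is the case in every row of Table~\ref{tab:s}.

\begin{table}[t]
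\caption{Sample-complexity exponents. In each row, Result 2 holds with $\nu=s$. Assumptions (P) and (T) and the conditions below hold on an open set of parameters around the Maier-Saupe model.}
\label{tab:s}
\begin{tabular}{llc}
\hline\hline
Family & Training temperatures & $s$\\ \hline
Pair & one isotropic, one nematic & $2$\\
Pair$^{\rm a}$ & two nematic & $1$\\
$k$-body$^{\rm b}$ & one isotropic, one nematic & $k$\\
$k$-body$^{\rm b}$ & two nematic & $\lfloor2k/3\rfloor$\\
$k$-body, $k\le5$$^{\,\rm b}$ & almost any $2(k-1)$ nematic & $1$\\
\hline\hline
\end{tabular}\\[2pt]
{\small $^{\rm a}$Every block $m^{(l)}$ is nonzero in both training phases.\\
$^{\rm b}$The nematic phase is a nondegenerate prolate uniaxial branch whose order parameter increases with $\beta$.}
\end{table}

The first two rows compare the design of Ref.~\onlinecite{Beyerle} with ours. When $N\ll n\ll N^2$, our model trained at two nematic temperatures has vanishing error over all of $\J$. With the same amount of data, every method trained on either side of the transition has a worst-case error at coexistence that stays bounded away from zero. The difference is also large for the transition temperature. One snapshot at each of two nematic temperatures gives it to $O(N^{-1/2})$. With straddling temperatures, the error is at least of order $n^{-1/2}$ however large the system is.

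The cause is symmetry. Each temperature reveals only the combinations $a_l+\beta_jb_l$, so both data sets are needed to separate entropy from energy. A nematic snapshot displays these combinations in the mean alignment of $N$ particles. In the isotropic phase the mean alignment vanishes, and they appear only in a fixed number of collective fluctuations. The isotropic data set is therefore the bottleneck. If the $a_l$ were known to vanish, one nematic temperature would suffice.

Many-body terms widen the gap. For the quartic Landau-de Gennes family, straddling costs $N^4/\varepsilon^2$ snapshots, two nematic temperatures cost $N^2/\varepsilon^2$, and six cost $N/\varepsilon^2$. Some restriction on the model is also unavoidable. The third row shows that no fixed power of $N$ suffices for straddling data if the body order is unrestricted. If the couplings may be quadratic in $\beta$, adding a small multiple of $(\beta-\beta_1)(\beta-\beta_2)|m|^2$ to $\Phi$ moves the transition without changing either training law. No amount of two-temperature data can then locate it.

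Finally, a short-ranged fluid such as the GB melt is not exactly of the form in eq.~\ref{eq:model}. The same fit still has a guarantee, which needs neither (P) nor (T).

\textbf{Result 3.} \emph{Let $p_\beta\propto e^{-W_\beta}$ be any smooth orientational laws, with Hessians $\nabla^2W_{\beta_j}\le K_0$ for some $K_0\ge0$. Suppose that, for some $\theta$ and some choice of additive constants, the residual $R_\beta=W_\beta-N\Phi_{\theta,\beta}$ obeys $|R_\beta|\le N\delta$ on $\J$ and $\langle|\nabla R_{\beta_j}|^2\rangle\le N\delta^2$ at each training temperature. Let $\widehat\gamma$ be the smallest eigenvalue of $\widehat G/N$. Then, for all $N,n\ge1$,}
\begin{equation}
\E\left[\widehat\gamma\,\frac{\Err}{N}\right]\le C\left(\delta+\sqrt{\frac{1+K_0}{nN}}\right),
\label{eq:robust}
\end{equation}
\emph{where $C$ depends only on $r$ and the basis functions.}

The number $\widehat\gamma$ is computed during training. For the pair family it is of order one when $s=1$, but only of order $1/N$ with straddling temperatures. When it is of order one, the error in the free-energy surface per particle is controlled, up to sampling noise, by that of the best molecular-field model chosen with knowledge of all temperatures.

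\emph{Conclusions--} We have shown that the isotropic-nematic transition of a molecular-field model can be inferred from orientations alone with a uniform error bound. The bound covers the order parameter, the weights of the coexisting phases, and the barrier between them. Linear score matching attains the optimal number of snapshots. That number is set by how many derivatives of the free energy must be measured at the training phases, and it is reduced by collecting all the data in the ordered phase (Table~\ref{tab:s}).

The work has several limitations. It is analytical, and we report no simulations. The snapshots are assumed independent, and the constants are not tracked, so we do not claim a particular numerical gain at $N=343$ or an explanation of the bias seen in Ref.~\onlinecite{Beyerle}. The sharp exponents are proved for eq.~\ref{eq:model}. For the GB melt itself we have only eq.~\ref{eq:robust}, and we have not estimated its $\delta$ or $K_0$. Interfaces and director fluctuations are absent from eq.~\ref{eq:model}, so $\delta$ need not vanish as $N$ grows.

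A direct test would be to fit eq.~\ref{eq:fit} to GB trajectories under both training designs. Whether the exponents persist for short-ranged forces is an open question.

\onecolumngrid
\section*{Supporting Information}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Densities are taken relative to the uniform law on orientations. Brackets $\langle\cdot\rangle$ average over one snapshot, and $|\cdot|$ is the Euclidean norm of a vector or tensor. The constants $c,C>0$ may change from line to line, but never depend on $N$, $n$, $v$ or $\theta\in\Theta$. Except in Secs.~S2 and S7, $N$ is assumed sufficiently large. We write $f_v=N\Phi_{v,\beta}(m(\x))$, which is linear in $v$.

\subsection*{S1. The Landau free energy}

The addition theorem gives $|\phi|^2=D$, so $m$ lies in the ball $\mathbb B$ of radius $\sqrt D$. We use the following standard facts.\cite{Dembo,BN} The map $\partial\Lambda$ is an analytic bijection from $\mathbb R^D$ onto the interior of the convex hull of the range of $\phi$, with analytic inverse $\partial I$. The function $I$ is convex and lower semicontinuous. It is infinite outside this interior, because $\phi$ puts no mass on any hyperplane. By the theorems of Cram\'er and Varadhan, $m$ concentrates on the global minimizers of $F$ as $N\to\infty$. This remains true if $\Phi$ is perturbed by a uniformly vanishing amount.

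Nondegenerate orbits persist under small changes of $(\theta,\beta)$. Indeed, every point near the orbit can be rotated into the normal slice through a chosen minimizer. On that slice $F$ is locally strongly convex, so it has a unique local minimizer, which is smooth in the parameters. By uniqueness, this point keeps the symmetries of the original one. In particular, $0$ stays at $0$ and uniaxial points stay uniaxial. Away from the minimizing orbits, $F$ exceeds its minimum by a fixed gap.

We choose $\Theta$ so small that the following three statements hold on the ball of twice its radius. First, by (P), the minimizers at $\beta_j$ form one orbit $O_j(\theta)$, through $m_j(\theta)$, and
\begin{equation}
F_{\theta,\beta_j}(m)-\min F_{\theta,\beta_j}\ge c\,\dist(m,O_j(\theta))^2 .
\label{eq:growth}
\end{equation}
Second, by (T), $\beta_c(\theta)$ is the point at which the continued nematic minimum has $F=0$. The implicit function theorem shows that it is smooth, with
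\begin{equation}
\frac{d}{dt}\beta_c(\theta^*+tv)\Big|_{t=0}=\frac{\Phi_{v,\beta_c}(m_c)}{\ell}.
\label{eq:CC}
\end{equation}
Third, define
\begin{equation}
\Gamma_j(v)=\sum_{i\ge1}N^{2-i}\,|\partial^i\Phi_{v,\beta_j}(m_j(\theta))|^2,\qquad\Gamma=\sum_j\Gamma_j .
\end{equation}
If $s$ is finite, the map from $v$ to the derivatives of orders $1,\dots,s$ is injective at $\theta^*$, and hence nearby. Therefore
\begin{equation}
\Gamma(v)\ge cN^{2-s}|v|^2 .
\label{eq:Gamma}
\end{equation}

\subsection*{S2. The generator}

Fix $\Phi$, and let $K\ge1$ bound the operator norm of $\partial^2\Phi$ on $\mathbb B$. Let $Y=N^{-1/2}\mathbb Z^D\cap2\mathbb B$. For $y\in Y$, set
\begin{equation}
H_y(m)=\Phi(m)+\frac K2|m-y|^2,\qquad \bar F(y)=\min_m\,[I(m)+H_y(m)].
\end{equation}
On $\mathbb B$ we have $0\le\partial^2H_y\le2K$, so this minimization is convex and has a unique solution $m_y$. The field $\lambda_y=\partial I(m_y)=-\partial H_y(m_y)$ is bounded independently of $N$ and $y$. Under the product law
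\begin{equation}
\pi_y(\x)=\prod_i e^{\lambda_y\cdot\phi(\uh_i)-\Lambda(\lambda_y)},
\end{equation}
the mean of $m$ is $m_y$. The remainder
\begin{equation}
T_y(m)=H_y(m)-H_y(m_y)+\lambda_y\cdot(m-m_y)
\end{equation}
lies between $0$ and $K|m-m_y|^2$. Since $I(m_y)=\lambda_y\cdot m_y-\Lambda(\lambda_y)$,
\begin{equation}
e^{-NH_y(m(\x))}=e^{-N\bar F(y)}\,\pi_y(\x)\,e^{-NT_y(m(\x))}.
\label{eq:tilt}
\end{equation}

Let $\kappa(m)=\sum_{y\in Y}e^{-NK|m-y|^2/2}$. For $m\in\mathbb B$, the nearest lattice point gives $\kappa\ge\kappa_-=e^{-KD/8}$. Bounding each one-dimensional Gaussian sum by its maximum plus its integral gives $\kappa\le\kappa_+=(1+\sqrt{2\pi/K})^D$. Summing eq.~\ref{eq:tilt} over $y$ and dividing by $\kappa$ yields
\begin{equation}
p(\x)\propto\sum_{y\in Y}w_y\,\pi_y(\x)\,a_y(\x),\qquad
w_y=\frac{e^{-N\bar F(y)}}{\sum_{y'}e^{-N\bar F(y')}},\qquad
a_y=\frac{\kappa_-}{\kappa(m)}\,e^{-NT_y(m)}\le1 .
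\end{equation}
Thus drawing $y$ from $w$, drawing $\x$ from $\pi_y$, and accepting with probability $a_y$ samples $p$ exactly, given exact values of the table entries. Because $\lambda_y$ is bounded, each orientation can be drawn by rejection from the uniform law at constant expected cost. Under $\pi_y$ the mean of $N|m-m_y|^2$ is at most $D$. By Jensen's inequality, the acceptance probability is therefore at least $a_0=e^{-KD}\kappa_-/\kappa_+$. It also follows that
\begin{equation}
p\le a_0^{-1}\sum_yw_y\pi_y .
\label{eq:dom}
\end{equation}

\subsection*{S3. Fluctuations in a pure phase}

Fix a training temperature and $\theta\in\Theta$, and write $O=O_j(\theta)$. We derive three estimates from eq.~\ref{eq:dom}.

\emph{Distance to the orbit.} Equation~\ref{eq:growth}, and the trial point of $O$ nearest to $y$, give
\begin{equation}
c\,\dist(y,O)^2\le\bar F(y)-\min F\le\tfrac K2\dist(y,O)^2 .
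\label{eq:envelope}
\end{equation}
The middle term is at least $\frac K2|m_y-y|^2$, so $\dist(m_y,O)\le2\dist(y,O)$. Take a maximal $N^{-1/2}$-separated subset of $O$, with $n_O$ points. At most $Cn_O(1+t)^D$ points of $Y$ lie within $t/\sqrt N$ of $O$, and at least $cn_O$ lie within $\sqrt{D/N}$. Together with eq.~\ref{eq:envelope}, this bounds every moment of $\sqrt N\dist(y,O)$ under $w$. Under $\pi_y$, Hoeffding's inequality bounds every moment of $\sqrt N|m-m_y|$. Hence, for each fixed $i$,
\begin{equation}
\langle\dist(m,O)^i\rangle\le C_iN^{-i/2}.
\label{eq:moments}
\end{equation}

\emph{Polynomials.} Let $P$ be $\partial\Phi_v$ or $\partial^2\Phi_v$, and put $[P]^2=\sum_{i\ge0}N^{-i}|\partial^iP(m')|^2$ with $m'\in O$. Rotations act orthogonally, so the choice of $m'$ is immaterial. Taylor expansion about the nearest point of $O$, together with eq.~\ref{eq:moments}, gives the first of the bounds
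\begin{equation}
\langle|P(m)|^4\rangle\le C[P]^4,\qquad \Pr\{|P(m)|<c[P]\}\le\tfrac14 .
\label{eq:poly}
\end{equation}

For the second, we may assume $[P]=1$. Choose $t$ so large that the $y$ with $\dist(y,O)>t/\sqrt N$ have total weight at most $a_0/8$. By eq.~\ref{eq:dom}, it is enough to show that $\pi_y\{|P|<c\}\le a_0/8$ for all other $y$, when $c$ is small and $N$ is large.

Suppose this fails along a sequence with $c\to0$ and $N\to\infty$, in which $\theta$, $y$ and $P$ may vary. Pick $m'\in O$ within $2t/\sqrt N$ of $m_y$, and write $P(m)=\widetilde P(z)$ with $z=\sqrt N(m-m')$. Then $\widetilde P$ has bounded degree and $\sum_i|\partial^i\widetilde P(0)|^2=1$. Along a subsequence, $\widetilde P$ converges to a nonzero polynomial, and both $\lambda_y$ and the mean of $z$ converge. By the central limit theorem for triangular arrays, $z$ tends to a Gaussian with positive definite covariance. The limiting polynomial would vanish at this Gaussian point with probability at least $a_0/8$, which is impossible. This proves eq.~\ref{eq:poly}.

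\emph{The matrix $M$.} Define $M_{\mu\mu'}=N^{-1}\sum_i\nabla\phi_\mu(\uh_i)\cdot\nabla\phi_{\mu'}(\uh_i)$, which is bounded. Its mean under the uniform law is diagonal, with entries $l(l+1)\ge6$. The one-particle density of $\pi_y$ is bounded below, so the mean of $M$ under $\pi_y$ is uniformly positive definite. Chebyshev's inequality and eq.~\ref{eq:dom} give
\begin{equation}
\Pr\{M\text{ has an eigenvalue below }c\}\le C/N .
\label{eq:M}
\end{equation}

\subsection*{S4. Proof of Result 1}

For a smooth law $p\propto e^{-W}$ on a product of unit spheres, let $\Lop=\Delta-\nabla W\cdot\nabla$. The Ricci tensor equals the metric, so integration by parts and the integrated Bochner formula\cite{BGL} give
\begin{equation}
\langle\Lop f\rangle=0,\qquad
\langle(\Lop f)^2\rangle=\big\langle|\nabla^2f|^2+|\nabla f|^2+\nabla^2W(\nabla f,\nabla f)\big\rangle .
\label{eq:bochner}
\end{equation}
Here $W=f_\theta$, and eq.~\ref{eq:fit} becomes
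\begin{equation}
\widehat G(\widehat\theta-\theta)=\xi,\qquad \xi\cdot v=\sum_j\overline{\Lop f_v}.
\label{eq:normal}
\end{equation}
We bound $\widehat G$ from below and $\xi$ from above.

\emph{The matrix $\widehat G$.} The chain rule gives $|\nabla f_v|^2=N\,\partial\Phi_v^{\mathsf T}M\,\partial\Phi_v$, and by definition $N[\partial\Phi_v]^2=\Gamma_j(v)$. Equations~\ref{eq:poly} and \ref{eq:M} therefore imply
\begin{equation}
\langle|\nabla f_v|^2\rangle\ge c\,\Gamma_j(v),\qquad
\langle|\nabla f_v|^4\rangle\le C\,\Gamma_j(v)^2 .
\end{equation}
Thus $G=\E\widehat G$ satisfies $c\Gamma\le G\le C\Gamma$ as a quadratic form. In a basis orthonormal for $G$, the Cauchy-Schwarz inequality shows that every entry of $\widehat G$ has variance at most $C/n$. Hence $\widehat G\ge G/2$ except with probability $C/n$.

For $s=1$ we need a smaller failure probability. Group the data into $n$ tuples, each with one snapshot from every temperature. Call a tuple good if each of its snapshots has $M\ge c$ and lies within a small fixed distance of its orbit. A tuple is bad with probability at most $C/N$, by eqs.~\ref{eq:moments} and \ref{eq:M}. Since $V_1=\{0\}$, continuity shows that a good tuple has $\sum_j|\nabla f_v|^2\ge cN|v|^2$ for all $v$. By Chebyshev's inequality, more than half of the tuples are bad with probability at most $C/(nN)$. Also $G\le CN$. For every $s\ge1$, we conclude that
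\begin{equation}
\widehat G\ge cG\quad\text{except with probability at most }CN^{s-2}/n .
\label{eq:good}
\end{equation}

\emph{The noise $\xi$.} The block of $\nabla^2f_v$ belonging to particles $i$ and $i'$ is
\begin{equation}
\delta_{ii'}\,\partial\Phi_v\cdot\nabla^2\phi(\uh_i)+N^{-1}\partial^2\Phi_v\big(\nabla\phi(\uh_i),\nabla\phi(\uh_{i'})\big).
\end{equation}
Consequently $\nabla^2f_\theta$ has bounded operator norm, and
\begin{equation}
|\nabla^2f_v|^2\le C\big(N|\partial\Phi_v|^2+|\partial^2\Phi_v|^2\big).
\label{eq:hess}
\end{equation}
Since $[\partial^2\Phi_v]^2\le\Gamma_j(v)$, eqs.~\ref{eq:poly} and \ref{eq:bochner} give $\langle(\Lop f_v)^2\rangle\le C\Gamma_j(v)$. The terms in $\xi$ are independent and centered, so $\E\,\xi^{\mathsf T}G^{-1}\xi\le C/n$.

\emph{Conclusion.} When $\widehat G\ge cG$, eq.~\ref{eq:normal} gives $(\widehat\theta-\theta)^{\mathsf T}G(\widehat\theta-\theta)\le C\,\xi^{\mathsf T}G^{-1}\xi$. Combining this with eqs.~\ref{eq:Gamma} and \ref{eq:good}, we obtain
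\begin{equation}
\E\min\{1,|\widehat\theta-\theta|^2\}\le CN^{s-2}/n .
\end{equation}
The unnormalized log-density and the log-partition function each change by at most $N\sup|\Phi_{\widehat\theta-\theta,\beta}|$. Hence $\min\{1,\Err\}\le CN\min\{1,|\widehat\theta-\theta|\}$. Moreover, $\beta_c$ is Lipschitz on the doubled ball and bounded everywhere, so $|\beta_c(\widehat\theta)-\beta_c(\theta)|\le C\min\{1,|\widehat\theta-\theta|\}$. The Cauchy-Schwarz inequality now gives eqs.~\ref{eq:up1} and \ref{eq:up2}.\hfill$\square$

\subsection*{S5. Proof of Result 2}

We use Le Cam's two-point method.\cite{Tsybakov} Let $v\in V_{\nu-1}$ shift the transition, and put $\theta_t=\theta^*+tv$ for $0\le t\le t_0$, with $t_0$ small and fixed.

\emph{The training laws are close.} We claim that
\begin{equation}
|\Phi_{v,\beta_j}(m)-\Phi_{v,\beta_j}(m_j(\theta_t))|\le C\dist(m,O_j(\theta_t))^\nu .
\end{equation}
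For $\nu=1$, this follows from rotation invariance and Lipschitz continuity. For $\nu\ge2$, it holds at $t=0$ by Taylor's theorem. In that case eq.~\ref{eq:growth} shows that adding $t\Phi_v$ leaves the minimizing orbit unchanged for small $t_0$, which proves the claim.

By eq.~\ref{eq:moments}, $\Var_{\theta_t}f_v\le CN^{2-\nu}$. This variance is the second derivative in $t$ of the log-partition function. The Kullback-Leibler divergence between the laws of the full training sets is therefore
\begin{equation}
n\sum_j\int_0^t(t-t')\Var_{\theta_{t'},\beta_j}(f_v)\,dt'\le Cnt^2N^{2-\nu}.
\end{equation}
If $t\le c\sqrt{N^{\nu-2}/n}$ with $c$ small, Pinsker's inequality puts these laws within $1/2$ in total variation. By the triangle inequality, any estimator of a target in a metric space then has, at $\theta_0$ or at $\theta_t$, an expected error of at least one quarter of the distance between the two targets. Taking $t=c\min\{1,\sqrt{N^{\nu-2}/n}\}$ and using eq.~\ref{eq:CC} proves eq.~\ref{eq:low2}.

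\emph{The coexistence laws are separated.} Let $\mathcal A$ be the event $|m|>|m_c|/2$. At $\theta^*$, its probability tends to $0$ for fixed $\beta<\beta_c$ and to $1$ for fixed $\beta$ slightly above $\beta_c$. By continuity, there are $\beta^{(N)}\to\beta_c$ at which it equals $1/2$. Along this sequence, $m$ concentrates on the union of $0$ and the orbit of $m_c$. The bounded variable $X=\Phi_{v,\beta^{(N)}}(m)$ thus satisfies $X-g\mathbf 1_{\mathcal A}\to0$ in mean, where $g=\Phi_{v,\beta_c}(m_c)\ne0$.

Put $t=\tau/N$ with $0\le\tau\le1$. The law at $(\theta_t,\beta^{(N)})$ is obtained from that at $(\theta^*,\beta^{(N)})$ by reweighting with $e^{-\tau X}$, a factor bounded above and below. The probability $P_\tau$ of $\mathcal A$ therefore stays away from $0$ and $1$. Uniformly in $\tau$,
\begin{equation}
\frac{dP_\tau}{d\tau}=-\operatorname{Cov}_\tau(\mathbf 1_{\mathcal A},X)=-gP_\tau(1-P_\tau)+o(1).
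\end{equation}
The two laws consequently differ by at least $cNt$ in total variation. Taking $t=c\min\{1/N,\sqrt{N^{\nu-2}/n}\}$ proves eq.~\ref{eq:low1}.\hfill$\square$

\subsection*{S6. Derivation of Table~\ref{tab:s}}

Both families are affine in $\beta$, so their polynomials at two distinct temperatures can be chosen independently. For $r=2$, it follows that $s$ is the largest order to which $P-P(m_j)$ can vanish at $m_j$, over both $j$ and all nonconstant allowed polynomials $P$. Whenever $s=1$, the direction $\Phi_v=|m|^2$ lies in $V_0$ and shifts the transition. We take $\beta_1$ to be nematic throughout.

\emph{Rows 1 and 2.} The Hessian of $P=\sum_lc_l|m^{(l)}|^2$ determines all $c_l$, so $s\le2$. The gradient determines them if every block $m^{(l)}$ is nonzero, which gives row 2. If $\beta_2$ is isotropic, $\Phi_v=(\beta-\beta_1)|m|^2$ defines a direction in $V_1$ that shifts the transition. This gives row 1.

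\emph{Row 3.} Invariant polynomials of $Q$ are polynomials in $q_2=\tr Q^2$ and $q_3=\sqrt6\,\tr Q^3$. A nonzero polynomial of degree at most $k$ cannot vanish to order greater than $k$, so $s\le k$. Choose nonnegative integers $a,b$ with $2a+3b=k$. Then $\Phi_v=(\beta-\beta_1)q_2^aq_3^b$ defines a direction in $V_{k-1}$. It shifts the transition because $q_2$ and $q_3$ are positive on prolate uniaxial tensors.

\emph{Row 4.} In polar coordinates on the plane of diagonal traceless matrices, $q_2=\rho^2$ and $q_3=\rho^3\cos3\omega$. A prolate training phase has $\rho=\rho_0>0$ and $\omega=0$. Define
\begin{equation}
Z_1=q_2-\rho_0^2,\qquad Z_2=q_3-\rho_0^3-\tfrac32\rho_0Z_1 .
\end{equation}
The monomials $Z_1^aZ_2^b$ with $2a+3b\le k$ form a basis of the invariants of degree at most $k$. At a uniaxial point, the gradient of an invariant is uniaxial and hence radial. The full gradient of $Z_2$ therefore vanishes at the training phase, and $Z_1^aZ_2^b$ vanishes there to order at least $a+2b$. On the diagonal plane, with $\zeta=\rho-\rho_0$, the leading terms are
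\begin{equation}
Z_1=2\rho_0\zeta+\cdots,\qquad Z_2=\tfrac32\rho_0(\zeta^2-3\rho_0^2\omega^2)+\cdots .
\end{equation}
These two leading terms are algebraically independent, so the leading terms of different monomials cannot cancel. A linear combination thus vanishes to exactly the smallest order $a+2b$ that it contains. The largest possible order is
\begin{equation}
\max\{a+2b:\ 2a+3b\le k\}=\lfloor2k/3\rfloor .
\end{equation}
Indeed, $a+2b\le\frac23(2a+3b)$, and the value is attained with $2a+3b=k$ and $a\in\{0,1,2\}$.

Let $P$ be a maximizing monomial centered on the phase at $\beta_2$. Then $\Phi_v=(\beta-\beta_1)[P(Q)-P(0)]$ defines a direction in $V_{s-1}$. On the prolate line, $|Z_1|=\rho_0^2-\rho^2$ and $Z_2=(\rho-\rho_0)^2(\rho+\rho_0/2)$ are positive and strictly decreasing for $0\le\rho<\rho_0$. The coexisting nematic has $0<\rho<\rho_0$, so $P$ differs there from $P(0)$. Hence $v$ shifts the transition.

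\emph{Row 5.} For $k\le5$ there is one invariant of each degree from $2$ to $k$. Thus $d=2(k-1)$, and $A$ and $B$ are determined by their restrictions to the uniaxial line, which are polynomials in the signed order parameter $S$. On this line, $I(S)$ is the Legendre transform of $\Lambda_0(\lambda)=\log\int_0^1e^{\lambda(3z^2-1)/2}dz$. The nematic branch $S(\beta)$ is analytic and nonconstant, and it solves
\begin{equation}
I'(S)+A'(S)+\beta B'(S)=0 .
\label{eq:branch}
\end{equation}

We first show that $I'$ is not a rational function on any interval. If it were, analyticity would make it rational on all of $(-1/2,1)$. As $\lambda\to-\infty$, the Gaussian integral gives $2\Lambda_0'(\lambda)+1=-1/\lambda+O(e^{-|\lambda|})$. The rational function $I'(S)+1/(2S+1)$ would then vanish faster than every power at $S=-1/2$, and so would be zero. This contradicts $I'(0)=0$.

Now write $\Phi_v=A_v+\beta B_v$, and suppose that $A_v'(S(\beta))+\beta B_v'(S(\beta))$ vanishes on an interval. If $B_v'\not\equiv0$, then $\beta$ is a rational function of $S$ on a subinterval, and eq.~\ref{eq:branch} makes $I'$ rational. Hence $B_v'\equiv0$, then $A_v'\equiv0$, and so $v=0$. The $d$ analytic functions $\beta\mapsto\partial_S\Psi_a(\beta,S(\beta))$ are therefore linearly independent. The determinant of their values at $\beta_1,\dots,\beta_d$ is analytic and not identically zero, so it is nonzero almost everywhere. For such temperatures, $V_1=\{0\}$.

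\emph{The assumptions near the Maier-Saupe model.} Take $\Phi=-\alpha|m^{(2)}|^2/15$, with $\alpha>0$ an increasing affine function of $\beta$. We use the following published results on the corresponding free-energy functional of the one-particle density.\cite{LZZ,FS,WZZ} Anisotropic critical points exist only for $\alpha\ge\alpha^*\approx6.7314$, and their densities are proportional to $e^{\eta(\uh\cdot\widehat n)^2}$. There is one such orbit at $\alpha^*$. For $\alpha>\alpha^*$ there are two branches, one of which is unstable. On the other, $\eta$ is positive and increasing, and the second variation is nonnegative and vanishes only on rotations. The isotropic state is nondegenerate and stable for $\alpha<15/2$. For every $L$, $F(m)$ is the minimum of this functional at fixed moments, so these properties pass to $F$.

Let $\alpha_c$ be the largest $\alpha$ with $\min F=0$. At $\alpha=15/2$ the quadratic term in $Q$ vanishes and the cubic term does not, so $\alpha_c<15/2$. Below $\alpha_c$, the origin is the only minimizer, because $F$ decreases strictly with $\alpha$ wherever $Q\ne0$. At $\alpha_c$ there must be a second minimizing orbit, since a unique nondegenerate minimum would persist. Also $\alpha_c>\alpha^*$, since otherwise this isolated orbit would leave a local minimum for $\alpha$ just below $\alpha^*$. For $\alpha\ge\alpha_c$, the anisotropic minimizers therefore lie on the stable branch. If $\alpha$ crosses $\alpha_c$ inside $\J$, this proves (T), and it proves (P) at every $\beta_j\ne\beta_c$.

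The power $z^{2i}$ has positive Legendre coefficients in all even degrees up to $2i$. Expanding $e^{\eta z^2}$ with $\eta>0$ then shows that every block $m^{(l)}$ is nonzero. For $L=2$, differentiating the stationarity condition gives $F''(S)\,dS/d\alpha=2S/3>0$. All of these conditions are open, so by Sec.~S1 they hold on a neighborhood of the Maier-Saupe model in either family.\hfill$\square$

\subsection*{S7. Proof of Result 3}

Let $\Lop$ now be built from the true $W=f_\theta+R$. If $\widehat G$ is singular, then $\widehat\gamma=0$ and the training set contributes nothing to eq.~\ref{eq:robust}. Otherwise, eq.~\ref{eq:fit} gives
\begin{equation}
[\widehat G(\widehat\theta-\theta)]_a=\sum_j\left(\overline{\Lop f_a}+\overline{\nabla R\cdot\nabla f_a}\right).
\end{equation}
By the chain rule and eq.~\ref{eq:hess}, $|\nabla f_a|^2+|\nabla^2f_a|^2\le CN$ at every configuration. By eq.~\ref{eq:bochner}, the first average is centered and has variance at most $C(1+K_0)N/n$. By the Cauchy-Schwarz inequality, the second has expected absolute value at most $CN\delta$. Since $N\widehat\gamma|\widehat\theta-\theta|\le|\widehat G(\widehat\theta-\theta)|$,
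\begin{equation}
\E\big[\widehat\gamma\,|\widehat\theta-\theta|\big]\le C\left(\delta+\sqrt{\frac{1+K_0}{nN}}\right).
\end{equation}
Finally, $\Err/N\le2\delta+C|\widehat\theta-\theta|$ and $\widehat\gamma\le C$. This proves eq.~\ref{eq:robust}.\hfill$\square$

\end{document}
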